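# Pattern Counting in Degenerate Graphs: An Elementary Proof of the Complexity Dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of counting the copies, or the induced copies, of a small graph $H$ in a graph $G$ of degeneracy $d$. Bressan and Roth (FOCS 21) showed that its complexity is governed by the induced matching number of $H$ in the first case, and by the independence number in the second. We give a short proof of both classifications, fine-grained bounds included. The only non-trivial result we import is the sparsification lemma. The proof has three parts:

- The algorithms need only enumeration and one look-up table. They use no dag tree decompositions.
- The reductions read the answer off one alternating sum, or one coefficient of one polynomial. They use no homomorphism basis, tensor products or F-gadgets.
- The hard instances come from spreading the variable occurrences of a formula evenly over a square grid. They use no treewidth, expanders or routing theorems.

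## 1 Extended Abstract

Let $H$ be a pattern graph on $k\ge1$ vertices, and let $G$ be a host graph on $n\ge 2$ vertices with degeneracy $d$. We are concerned with two problems:

- $\#\mathrm{Sub}$: find the number $\mathrm{sub}(H,G)$ of copies of $H$ in $G$.
- $\#\mathrm{IndSub}$: find the number $\mathrm{ind}(H,G)$ of induced copies of $H$ in $G$.

We write $\#\mathrm{Sub}_{\mathrm d}(C)$ and $\#\mathrm{IndSub}_{\mathrm d}(C)$ when $H$ is restricted to a class $C$ and the parameter is $k+d$. The main result of Bressan and Roth [4] says which classes $C$ are tractable, and bounds the exponent of $n$ from both sides. Our aim is to prove that result from first principles.

After reviewing earlier work (Section 1.1), we state the results (Section 1.2), outline the proofs (Sections 1.3 and 1.4), and give two open questions (Section 1.5).

### 1.1 Related work

On the algorithmic side, Chiba and Nishizeki [5] showed how to exploit the sparsity of the host, and Bressan [1] developed this into dynamic programming over dag tree decompositions. The algorithm of [4] expands $\mathrm{sub}(H,G)$ into homomorphism counts and runs that dynamic program on each term.

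On the hardness side, [4] starts from the theorems of Dalmau and Jonsson [11] and Marx [18], the latter applied to expanders. It passes to degenerate hosts through F-gadgets. It then applies the complexity monotonicity principle of Curticapean, Dell and Marx [7], in the degenerate version of [15].

Several of these steps have since been simplified.

- Monotonicity was reproved through Dedekind's theorem in [3]. Curticapean [6] reproved it by combining two "filters", one based on interpolation and one on inclusion–exclusion. Both proofs work on the homomorphism expansion.
- Marx's bound was streamlined in [17], and again by Curticapean, Döring, Neuen and Wang [8], who use Beneš networks.
- Bressan, Goldberg, Meeks and Roth [2] gave simpler hardness proofs, based on colourful tensor products, for matchings, independent sets and hereditary pattern classes.

The table compares our proof with [4] and with the simplest substitutes we know.

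| Step | In [4] | Later substitute | This paper |
|---|---|---|---|
| Algorithm | homomorphism expansion, dag tree decompositions | – | enumeration and a table (Lemma 12) |
| Hard instances | [11], [18], expanders | linkages, edge colouring, Beneš routing [8] | boxes in a grid (Lemma 9) |
| Degenerate hosts | F-gadgets | – | graphs of maps (Lemma 7) |
| Removing colours | homomorphism expansion, linear independence, tensor products | homomorphism expansion and filters [6] | direct counting (Lemmas 13 and 15) |

### 1.2 Our Results

Let $\mathrm{imn}(H)$ be the number of edges in a largest induced matching of $H$, and let $\alpha(H)$ be its independence number. The next two theorems are Theorems 1, 2, 4 and 5 of [4].

**Theorem 1.** *For some computable $f$, the problem $\#\mathrm{Sub}$ is solvable in time $f(k,d)\cdot n^{\max(1,\mathrm{imn}(H))}\log n$. Hence $\#\mathrm{Sub}_{\mathrm d}(C)$ is FPT if $\mathrm{imn}$ is bounded on $C$. If $C$ is computable and $\mathrm{imn}$ is unbounded on $C$, then $\#\mathrm{Sub}_{\mathrm d}(C)$ is $\#\mathsf W[1]$-hard, and an algorithm with running time $f(k,d)\cdot n^{o(\mathrm{imn}(H)/\log \mathrm{imn}(H))}$, for any $f$, would refute ETH.*

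**Theorem 2.** *For some computable $f$, the problem $\#\mathrm{IndSub}$ is solvable in time $f(k,d)\cdot n^{\alpha(H)}$. Hence $\#\mathrm{IndSub}_{\mathrm d}(C)$ is FPT if $\alpha$ is bounded on $C$. If $C$ is computable and $\alpha$ is unbounded on $C$, then $\#\mathrm{IndSub}_{\mathrm d}(C)$ is $\#\mathsf W[1]$-hard, and an algorithm with running time $f(k,d)\cdot n^{o(\alpha(H)/\log\alpha(H))}$, for any $f$, would refute ETH.*

Two manuscripts of October 2026, by OpenAI and by Anthropic, claim to refute ETH; see the account in [20]. If they are correct, the last clause of each theorem holds vacuously. We make no use of them. We derive those clauses from an unconditional reduction, which concerns one pattern at a time and works over any domain.

Call a constraint satisfaction problem (CSP) *sparse* if each constraint involves one to three variables and each variable lies in one to three constraints.

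**Theorem 3.** *Fix $H$ with $p=\mathrm{imn}(H)\ge8$. Suppose that $\mathrm{sub}(H,G)$ can be computed in time $g(d)\cdot n^\gamma$ for some function $g$ and some $\gamma\ge1$. Then the solutions of a sparse CSP with $N$ variables over a domain of size $D\ge2$ can be counted in time*
$$O_{H,g,\gamma}(1)\cdot N^{O(1)}\cdot D^{\,O\left(\gamma\,(N\log p/p\;+\;p^4)\right)},$$
*where the constants in the exponents are absolute. The same holds for $\mathrm{ind}(H,G)$ with $p=\alpha(H)$.*

We do not treat the further results of [4] on homomorphisms, graph properties and approximate counting.

### 1.3 Overview of our Techniques: Upper Bounds

Once $G$ is oriented with small outdegree, the image of a vertex of $H$ leaves few choices for the vertices it reaches. For induced copies it therefore suffices to guess the images of all sources, as is well known [1, 3].

For copies we guess only a minimal set of sources that reaches every non-source. This set, and the proof that it has at most $\mathrm{imn}(H)$ elements, are due to [4]. We then count the placements of the remaining sources directly, as in the algorithm for patterns with a small vertex cover [9]. The numbers required come from listing the subsets of out-neighbourhoods, an idea used by Eppstein [13].

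### 1.4 Overview of our Techniques: Lower Bounds

We reduce from CSPs whose constraints are maps, familiar from label cover. Their constraint graph $B$ is planted in $H$ as in [4]: we fold an induced matching onto $B$, or we draw $B$ on an independent set. Call the resulting graph $Q$. Since the constraints are maps, the instance becomes a $Q$-coloured host of small outdegree.

To remove the colours, we replace each host vertex by $t$ clones and apply inclusion–exclusion over the colours. The number of embeddings of $H$ that use all colours is a polynomial in $t$. Its coefficient of $t^{|V(Q)|}$ is a non-zero multiple of the number of solutions. Interpolation and inclusion–exclusion are the two filters of [6]. The simplification is that they can be applied to embeddings directly, so no homomorphism expansion has to be derived or analysed. For induced copies the clones are unnecessary, and the calculation is a special case of the alternating sums in [10, 12].

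For the fine-grained bound we take $B$ to be a subdivided butterfly, essentially half of the network used in [8]. We are free to choose the column of each constraint, and dealing the constraints out evenly removes the routing problem. This can be seen as a deterministic form of the random intermediate destinations of Valiant and Brebner [21].

### 1.5 Conclusions and Open Questions

Two questions remain. First, our hosts have degeneracy up to $2k^2$, whereas degeneracy $2$ suffices for matchings and independent sets [2]. How small can it be for an arbitrary pattern? Second, our reduction from $r$-cliques needs $\mathrm{imn}(H)$ or $\alpha(H)$ to be of order $r^2$. In view of the status of ETH, can an almost linear lower bound on the exponent be derived from the hardness of $\#\mathrm{Clique}$ alone?

## 2 Preliminaries

Graphs are simple, logarithms are binary, and algorithms run on a word RAM. In upper bounds, $f$ denotes a computable function that may change from line to line.

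**Embeddings and colours.** An *embedding* is an injective homomorphism. There are $\mathrm{emb}(H,G)=|\mathrm{Aut}(H)|\cdot\mathrm{sub}(H,G)$ embeddings of $H$ into $G$. Likewise, $|\mathrm{Aut}(H)|\cdot\mathrm{ind}(H,G)$ of them also preserve non-edges.

A *$Q$-coloured* graph is a graph $G$ with a homomorphism $G\to Q$. The *colour* of a vertex or edge of $G$ is its image, so the set of colours is $\Gamma=V(Q)\cup E(Q)$. For $A\subseteq\Gamma$, we obtain $G-A$ by deleting all vertices and edges with colours in $A$.

A set $X\subseteq V(G)$ is *colourful* if $|X|=|V(Q)|$ and every colour in $\Gamma$ appears in $G[X]$. Equivalently, the colouring is an isomorphism from $G[X]$ to $Q$. We write $\mathrm{col}(G)$ for the number of colourful sets.

**Complexity.** A problem is $\#\mathsf W[1]$-hard if counting $r$-cliques, parameterized by $r$, reduces to it by a parameterized Turing reduction [14]. As in [4], ETH states that 3-SAT on $v$ variables cannot be solved in time $2^{o(v)}$.

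**Theorem 4** (Sparsification lemma [16]; see [14, Chapter 16]). *There is an algorithm that, given an integer $r\ge1$ and a 3-CNF formula on $v$ variables, outputs at most $2^{v/r}$ 3-CNF formulas with at most $c_rv$ clauses each, where $c_r$ depends only on $r$. The input is satisfiable if and only if some output is. For fixed $r$ the running time is $2^{v/r}v^{O(1)}$.*

**Degeneracy.** The degeneracy of a graph is the largest minimum degree of a subgraph. By counting edges, a graph that has an orientation of outdegree at most $b$ has degeneracy at most $2b$. Conversely, repeatedly removing a vertex of minimum degree gives, in linear time, an acyclic orientation of $G$ with outdegree at most $d$ [19].

Our algorithms fix such an orientation, and $N^+(v)$ denotes the set of out-neighbours of $v$. Every embedding of $H$ preserves the arcs of exactly one acyclic orientation $\vec H$ of $H$. It therefore suffices to count arc-preserving embeddings for each $\vec H$ separately.

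**Fact 5.** *If an oriented graph has at most $k$ vertices, all reachable from a set $K$, then its arc-preserving embeddings into $G$ can be listed in time $f(k,d)\cdot n^{|K|}$.*

*Proof.* Choose the images of $K$, and place the other vertices in breadth-first order. Each has at most $d$ candidates. Test each resulting map by scanning out-neighbourhoods. ∎

## 3 Projection Systems

This section introduces the problem from which both of our reductions start.

**Definition 6.** A *system* over an oriented graph $B$ consists of a finite set $V_a$ for each vertex $a$, and a map $\pi_{ab}\colon V_a\to V_b$ for each arc $a\to b$. Its *size* is $\sum_a|V_a|$. A *solution* is a choice of elements $x_a\in V_a$ such that $\pi_{ab}(x_a)=x_b$ for every arc $a\to b$.

**Lemma 7.** *Let $Q$ be a graph on $q$ vertices that contains the underlying graph of $B$ as an induced subgraph. Given a system of size $m$ over $B$, we can construct in polynomial time a $Q$-coloured graph $G$ such that $\mathrm{col}(G)$ is the number of solutions. It has at most $m+q$ vertices and an orientation of outdegree at most $q-1$.*

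*Proof.* For every vertex $b$ of $Q$ outside $B$, let $V_b$ be a singleton. Since $B$ is induced, every edge of $Q$ outside $B$ has an end outside $B$. Direct the edge towards such an end and give it the constant map. This extends the system to $Q$ without changing the number of solutions.

Let $G$ be the disjoint union of the sets $V_a$, coloured by $a$, with all arcs $x\to\pi_{ab}(x)$. Its colourful sets are the solutions. Each vertex has at most one out-neighbour of each other colour. ∎

### 3.1 Hardness via Projection Systems

In this subsection $(\Pi,p)$ stands for either $(\#\mathrm{Sub},\mathrm{imn})$ or $(\#\mathrm{IndSub},\alpha)$. We show that all our lower bounds follow from one property, which Sections 4 and 5 then verify.

**Definition 8.** The problem $\Pi$ is *universal* if there is an oracle algorithm with the following behaviour.

1. It receives a $k$-vertex graph $H$ and a system of size $m$ over an oriented graph $B$. Here $B$ has no isolated vertices, at most $p(H)$ vertices, and at most $p(H)$ edges.
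2. It returns the number of solutions in time $f(k)(m+k)^{O(1)}$.
3. It makes at most $f(k)$ calls to $\Pi$. Each call has pattern $H$, and a host with at most $(k+1)(m+k)$ vertices and degeneracy at most $2k^2$.

We first compress a sparse CSP into a system over a small graph.

**Lemma 9.** *Let $\ell\ge1$ and $s=2^\ell$. There is an explicit oriented graph $B_\ell$, with no isolated vertices, at most $4\ell s$ vertices and $4\ell s$ edges, that has the following property. Every sparse CSP with $N$ variables over a domain of size $D\ge 2$ can be turned into a system over $B_\ell$ with the same number of solutions and size at most $4\ell s\cdot D^{3N/s+10s^4}$. The time needed is polynomial in $N$ and this bound.*

*Proof.* Take an $s\times s$ grid of cells, with rows and columns named by $\ell$-bit strings.

*The graph.* For bit strings $y,z$ of length at most $\ell$, the *box* $(y,z)$ is the set of cells whose row starts with $y$ and whose column starts with $z$. The vertices of $B_\ell$ are:

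- the $(\ell+1)s$ *large* boxes, with $|y|+|z|=\ell$, which have $s$ cells each;
- the $2\ell s$ *small* boxes, with $|y|+|z|=\ell+1$, which have $s/2$ cells each.

Each large box has an arc to every small box it contains, and it contains at least one. A small box lies in exactly two large ones, obtained by dropping the last bit of $y$ or of $z$. So there are $4\ell s$ arcs.

Every row and every column is a large box. The boxes containing a given cell form a path in $B_\ell$: start from the cell's row, and alternately lengthen $z$ and shorten $y$ until its column is reached.

*Spreading the instance.* Distribute the variables as evenly as possible among the rows. The *type* of a constraint is the list of the rows of its variables, so there are at most $3s^3$ types. For each type separately, distribute its constraints as evenly as possible among the columns.

An *occurrence* is a pair consisting of a variable and a constraint involving it. We place it in the variable's row and the constraint's column.

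A row holds at most $3(N/s+1)$ occurrences. If there are $m_\tau$ constraints of type $\tau$, each column receives at most $m_\tau/s+1$ of them. Hence a cell holds at most a $1/s$ fraction of the occurrences in its row, plus at most three for each type. As a large or small box has at most $s$ cells, it holds at most
$$3(N/s+1)+9s^4\;\le\;3N/s+10s^4$$
occurrences.

*The system.* For each vertex $a$ of $B_\ell$, let $V_a$ be the set of assignments of domain values to the occurrences in $a$, with two exceptions:

- If $a$ is a row, keep only the assignments that give equal values to occurrences of the same variable.
- If $a$ is a column, keep only the assignments that satisfy all constraints in that column.

The maps are the restrictions. They are well defined because rows and columns have no incoming arcs. The bounds on size and time follow from the previous step.

The boxes containing an occurrence form a path, so a solution gives that occurrence the same value in all of them. The rows make these values an assignment to the variables, and the columns make it satisfying. Conversely, a satisfying assignment restricts to a solution, and the two constructions are mutually inverse. ∎

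**Lemma 10.** *Suppose that $\Pi$ is universal. Then Theorem 3 holds for $\Pi$. Moreover, let $C$ be a computable class on which $p$ is unbounded. Then $\Pi_{\mathrm d}(C)$ is $\#\mathsf W[1]$-hard, and an algorithm for it with running time $f(k,d)\cdot n^{o(p(H)/\log p(H))}$, for any $f$, would refute ETH.*

*Proof.* We prove the three assertions in turn.

*Theorem 3.* Write $p=p(H)\ge8$. Take the largest $\ell$ with $4\ell2^\ell\le p$, and put $s=2^\ell\le p$. By maximality,
$$p<8(\ell+1)s\le16\,s\log p .$$
Lemma 9 therefore turns the CSP into a system over $B_\ell$ of size at most $p\cdot D^{48N\log p/p+10p^4}$. Count its solutions as in Definition 8, answering the oracle calls with the assumed algorithm. The hosts have degeneracy at most $2k^2$, so $g(d)$ is bounded by a constant, and the claimed time follows.

*$\#\mathsf W[1]$-hardness.* Suppose we must count the $r$-cliques of a graph $Y$, where $r\ge2$. Let $B$ have vertices $1,\dots,r$ and, for each $i<j$, a vertex $ij$ with arcs to $i$ and $j$. Put $V_i=V(Y)$. Let $V_{ij}$ be the set of ordered pairs of adjacent vertices of $Y$, with the two coordinate projections as maps.

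This system has $r!$ solutions for each $r$-clique, and $B$ has at most $r^2$ vertices and at most $r^2$ edges. Search $C$ for a graph $H$ with $p(H)\ge r^2$ and apply Definition 8. The parameter of every oracle call is bounded by a computable function of $r$.

*ETH.* The assumed algorithm has exponent $\gamma_H=o(p(H)/\log p(H))$, and we may take $\gamma_H\ge1$. For each $r\ge1$ and each $H\in C$ with $p(H)\ge8$, we obtain a 3-SAT algorithm as follows.

Given a formula on $v$ variables, apply Theorem 4. In each output, give every occurrence of a variable its own copy, and join consecutive copies by equality constraints. This yields a sparse CSP with $D=2$ and $N\le3c_rv$, which we solve by Theorem 3. For fixed $r$ and $H$, the total time is $2^{\delta v}v^{O(1)}$, where
$$\delta=\frac1r+O\!\left(c_r\cdot\frac{\gamma_H\log p(H)}{p(H)}\right).$$
Choosing first $r$ and then $H$ makes $\delta$ arbitrarily small. Since $C$ is computable, these algorithms can be enumerated. Running the first $v$ of them in parallel until one stops decides 3-SAT in time $2^{o(v)}$. ∎

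## 4 Classification for $\#\mathrm{Sub}_{\mathrm d}(C)$

We now prove Theorem 1, beginning with the algorithm.

### 4.1 Upper Bounds

**Lemma 11** ([4]). *In an acyclic orientation $\vec H$ of $H$, let $K$ be an inclusion-minimal set of sources from which every non-source is reachable. Then $|K|\le\mathrm{imn}(H)$.*

*Proof.* By minimality, every $u\in K$ has an out-neighbour $u^+$ that is not reachable from $K\setminus\{u\}$. Let $u,w\in K$ be distinct. Then $w^+$ is not reachable from $u$, and no arc enters $w$. So $\{u,u^+\}$ is disjoint from $\{w,w^+\}$ and sends no arc to it. Hence the edges $uu^+$ form an induced matching. ∎

**Lemma 12.** *We can compute $\mathrm{emb}(H,G)$ in time $f(k,d)\cdot n^{\max(1,\mathrm{imn}(H))}\log n$.*

*Proof.* For $U\subseteq V(G)$, let $T(U)$ be the number of vertices $v$ with $U\subseteq N^+(v)$. We tabulate the non-zero values of $T$ by listing and sorting the at most $2^dn$ pairs $(U,v)$ with $U\subseteq N^+(v)$. Any value can then be found in time $f(k,d)\log n$.

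Fix $\vec H$, take $K$ as in Lemma 11, and let $u_1,\dots,u_j$ be the other sources. By Fact 5 we can list the arc-preserving embeddings $\varphi$ of $\vec H-\{u_1,\dots,u_j\}$ in time $f(k,d)\cdot n^{|K|}$. Extending $\varphi$ to $\vec H$ means choosing distinct vertices, one from each of the sets
$$A_i=\{v\notin\operatorname{im}\varphi:\ \varphi(N^+(u_i))\subseteq N^+(v)\},\qquad 1\le i\le j.$$
Let $R(A_1,\dots,A_j)$ be the number of such choices, with $R=1$ when $j=0$. Choosing the last vertex freely and subtracting the collisions gives
$$R(A_1,\dots,A_j)=|A_j|\cdot R(A_1,\dots,A_{j-1})-\sum_{i<j}R(A_1,\dots,A_i\cap A_j,\dots,A_{j-1}).$$
So we only need the sizes of the intersections $\bigcap_{i\in I}A_i$. Put $U=\bigcup_{i\in I}\varphi(N^+(u_i))$. The required size is $T(U)$ minus the number of $v\in\operatorname{im}\varphi$ with $U\subseteq N^+(v)$. Each $\varphi$ thus costs time $f(k,d)\log n$. ∎

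**Remark.** The factor $\log n$ can be removed deterministically. The look-ups depend only on $\varphi$, so we may collect them for $n$ maps at a time and radix sort them together with the table.

### 4.2 Lower Bounds

Call a homomorphism $H\to Q$ *onto* if it is surjective on both vertices and edges. The *blow-up* $G^{(t)}$ replaces each vertex of $G$ by $t$ non-adjacent clones, and each edge by a complete bipartite graph.

**Lemma 13.** *Suppose there is an onto homomorphism $H\to Q$, and let $q=|V(Q)|$. There is an integer $c\ne0$, computable from $H$ and $Q$, such that the following holds for every $Q$-coloured graph $G$. The function*
$$P(t)=\sum_{A\subseteq\Gamma}(-1)^{|A|}\,\mathrm{emb}\big(H,(G-A)^{(t)}\big)$$
*is a polynomial in $t$ of degree at most $k$, and its coefficient of $t^q$ is $c\cdot\mathrm{col}(G)$.*

*Proof.* An embedding into $(G-A)^{(t)}$ consists of a homomorphism $\varphi\colon H\to G$ that uses no colour in $A$, together with distinct clones for the vertices in each fibre of $\varphi$. By inclusion–exclusion,
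$$P(t)=\sum_{\substack{\varphi\colon H\to G\\ \text{using every colour}}}\ \prod_{v\in\operatorname{im}\varphi}t(t-1)\cdots\big(t-|\varphi^{-1}(v)|+1\big).$$
The term of $\varphi$ has degree $k$ and is divisible by $t^{|\operatorname{im}\varphi|}$. Moreover, $|\operatorname{im}\varphi|\ge q$, since every vertex colour is used. So only the maps with $|\operatorname{im}\varphi|=q$ contribute to the coefficient of $t^q$.

These maps are exactly the onto homomorphisms $H\to G[X]$ with $X$ colourful. Since $G[X]\cong Q$, each colourful set contributes
$$c=(-1)^{k-q}\sum_{\substack{\psi\colon H\to Q\\ \text{onto}}}\ \prod_{a\in V(Q)}\big(|\psi^{-1}(a)|-1\big)!\,.$$
The sum is non-empty and its terms are positive, so $c\neq0$. ∎

**Lemma 14.** *The problem $\#\mathrm{Sub}$ is universal.*

*Proof.* Take an induced matching of $H$ with exactly $|E(B)|$ edges. Identify its endpoints so that its edges become the edges of $B$; this is possible because $B$ has no isolated vertices. Leave the other vertices of $H$ alone, and merge parallel edges.

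Because the matching is induced, the resulting graph $Q$ has no loops and contains $B$ as an induced subgraph. The identification is an onto homomorphism $H\to Q$, and $q\le k$.

Construct $G$ by Lemma 7. Use the oracle to evaluate $P(1),\dots,P(k+1)$, interpolate, and divide the coefficient of $t^q$ by $c$. By Lemma 13, the result is the number of solutions. Each queried host has at most $(k+1)(m+k)$ vertices and an orientation of outdegree at most $(k+1)(k-1)$. Its degeneracy is therefore at most $2k^2$. ∎

*Proof of Theorem 1.* The algorithm is Lemma 12, followed by division by $|\mathrm{Aut}(H)|$. The lower bounds follow from Lemmas 14 and 10. ∎

## 5 Classification for $\#\mathrm{IndSub}_{\mathrm d}(C)$

For induced copies, the alternating sum alone suffices.

**Lemma 15.** *The problem $\#\mathrm{IndSub}$ is universal.*

*Proof.* Take an independent set of $H$ with exactly $|V(B)|$ vertices, and add the edges of $B$ on it. The resulting graph $Q$ has $k$ vertices and contains $B$ as an induced subgraph. Construct $G$ by Lemma 7. We claim that
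$$\sum_{A\subseteq\Gamma}(-1)^{|A|}\,\mathrm{ind}(H,G-A)=(-1)^{|E(B)|}\,\mathrm{sub}(H,Q)\cdot\mathrm{col}(G).$$

Consider the contribution of a $k$-vertex set $X\subseteq V(G)$ to the left side.

- If some colour is missing from $G[X]$, then adding that colour to $A$, or removing it, changes the sign and nothing else. So $X$ contributes zero.
- Otherwise $X$ is colourful. It is counted exactly when $A\subseteq E(Q)$ and $Q-A\cong H$. There are $\mathrm{sub}(H,Q)$ such sets $A$, each of size $|E(Q)|-|E(H)|=|E(B)|$.

This proves the claim. Since $\mathrm{sub}(H,Q)\ge1$, we recover $\mathrm{col}(G)$ by division. Each queried host has at most $m+k$ vertices and degeneracy at most $2(k-1)$. ∎

*Proof of Theorem 2.* The sources of an acyclic orientation $\vec H$ form an independent set, and they reach every vertex. By Fact 5 we can list the arc-preserving embeddings of $\vec H$ in time $f(k,d)\cdot n^{\alpha(H)}$. Count those that preserve non-edges, sum over all $\vec H$, and divide by $|\mathrm{Aut}(H)|$. The lower bounds follow from Lemmas 15 and 10. ∎

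*Proof of Theorem 3.* Apply Lemma 10, using Lemma 14 for copies and Lemma 15 for induced copies. ∎

## References

[1] M. Bressan. Faster algorithms for counting subgraphs in sparse graphs. *Algorithmica*, 2021.

[2] M. Bressan, L. A. Goldberg, K. Meeks, and M. Roth. Counting subgraphs in somewhere dense graphs. arXiv:2209.03402.

[3] M. Bressan, M. Lanzinger, and M. Roth. The complexity of pattern counting in directed graphs, parameterised by the outdegree. arXiv:2211.01905.

[4] M. Bressan and M. Roth. Exact and approximate pattern counting in degenerate graphs: New algorithms, hardness results, and complexity dichotomies. In *Proc. of FOCS*, 2021.

[5] N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.*, 14(1):210–223, 1985.

[6] R. Curticapean. Count on CFI graphs for #P-hardness. In *Proc. of SODA*, 2024. arXiv:2305.04767.

[7] R. Curticapean, H. Dell, and D. Marx. Homomorphisms are a good basis for counting small subgraphs. In *Proc. of STOC*, 2017.

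[8] R. Curticapean, S. Döring, D. Neuen, and J. Wang. Can you link up with treewidth? arXiv:2410.02606.

[9] R. Curticapean and D. Marx. Complexity of counting subgraphs: Only the boundedness of the vertex-cover number counts. In *Proc. of FOCS*, 2014.

[10] R. Curticapean and D. Neuen. Counting small induced subgraphs: Hardness via Fourier analysis. arXiv:2407.07051.

[11] V. Dalmau and P. Jonsson. The complexity of counting homomorphisms seen from the other side. *Theor. Comput. Sci.*, 329:315–323, 2004.

[12] J. Dörfler, M. Roth, J. Schmitt, and P. Wellnitz. Counting induced subgraphs: An algebraic approach to #W[1]-hardness. In *Proc. of MFCS*, 2019.

[13] D. Eppstein. Arboricity and bipartite subgraph listing algorithms. *Inf. Process. Lett.*, 51(4):207–211, 1994.

[14] J. Flum and M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.

[15] L. Gishboliner, Y. Levanzov, and A. Shapira. Counting subgraphs in degenerate graphs. ECCC TR20-177, 2020.

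[16] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 63(4):512–530, 2001.

[17] Karthik C. S., D. Marx, M. Pilipczuk, and U. Souza. Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof. In *Proc. of SOSA*, 2024. arXiv:2311.05913.

[18] D. Marx. Can you beat treewidth? *Theory of Computing*, 6(1):85–112, 2010.

[19] D. W. Matula and L. L. Beck. Smallest-last ordering and clustering and graph coloring algorithms. *J. ACM*, 30(3):417–427, 1983.

[20] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

[21] L. G. Valiant and G. J. Brebner. Universal schemes for parallel communication. In *Proc. of STOC*, 1981.
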